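\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{char}

\title[Noether's problem for abelian-by-cyclic $p$-groups]
{Noether's problem for abelian-by-cyclic $p$-groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a field $K$ and a finite group $G$, Noether's problem is to decide
whether the field $K(G)$ of invariants of the regular representation is
purely transcendental over $K$. Suppose that $G$ is a $p$-group of exponent
$p^e$, and that $K$ has characteristic $p$ or contains a primitive $p^e$-th
root of unity. Michailov obtained a positive answer for certain groups with
an abelian subgroup of index $p$, and for the abelian-by-cyclic groups of
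order at most $p^6$. We give a short, self-contained proof of both theorems.
It uses neither generators and relations nor a classification, and it applies
to every linear representation of every abelian-by-cyclic $p$-group.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $V$ be a finite-dimensional representation of a finite group $G$ over a
field $K$. Then $G$ acts on the function field $K(V)$, which is generated by
the dual space $V^*$. When $V$ is the regular representation, the fixed field
$K(V)^G$ is written $K(G)$. \emph{Noether's problem} is to decide whether
$K(G)$ is \emph{rational}, that is, purely transcendental, over $K$; see
\cite{Sw} for its history. The basic positive result concerns abelian groups.

\begin{theorem}[Fischer, see {\cite[Theorem 6.1]{Sw}}]\label{fischer}
If $G$ is abelian of exponent $e$ and $K$ contains a primitive $e$-th root
of unity, then $K(G)$ is rational over $K$.
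\end{theorem}

Call $G$ \emph{abelian-by-cyclic} if it has an abelian normal subgroup $H$
with $G/H$ cyclic. For these groups, work of Haeuslein \cite{Ha} and Hajja
\cite{Haj} led to the following theorem.

\begin{theorem}[Kang {\cite[Theorem 1.4]{Ka3}}]\label{kang}
Suppose that $G$ has exponent $e$ and has an abelian normal subgroup with
cyclic quotient of order $n$. If $K$ contains a primitive $e$-th root of
unity and the ring of $n$-th cyclotomic integers has unique factorization,
then $K(V)^G$ is rational over $K$ for every $V$.
\end{theorem}

Unique factorization holds for only finitely many $n$, and fails for every
prime $n>19$ \cite{MM}. It has been dispensed with for several families of
$p$-groups. For a $p$-group $G$ of exponent $p^e$, the usual hypothesis on
the field is
\begin{equation}\label{hyp}
\ch K=p,\quad\text{or}\quad K\text{ contains a primitive $p^e$-th root of
unity.}
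\end{equation}
Under this hypothesis Kang \cite{Ka1} settled the metacyclic $p$-groups, and
Michailov proved the following.

\begin{theorem}[Michailov {\cite[Theorems 1.8 and 1.9]{Mi1}}]\label{mich}
Let $G$ be a finite $p$-group and assume \eqref{hyp}. Then $K(G)$ is rational
over $K$ in each of the following cases.
\begin{enumerate}
\item $G=\langle H,\alpha\rangle$ has nilpotency class at most $p$, the
subgroup $H$ is abelian of index $p$, and $[H(p),\alpha]\subset H(p)$, where
$H(p)=\{h\in H:h^p=1,\ h\notin H^p\}$.
\item $G$ is abelian-by-cyclic of order at most $p^6$.
\end{enumerate}
\end{theorem}

The proof of (1) in \cite{Mi1} decomposes $H$ into normal subgroups of four
types and computes the invariants of each type. The proof of (2) goes through
James's classification of the groups of order at most $p^6$. Larger orders
are left open there; the groups of nilpotency class $2$ are treated in
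\cite{Mi2}.

We replace the decomposition of $H$ and the computation of invariants by one
elementary fact. It is a special case of Steinitz's theory of modules over
Dedekind rings, but we prove it directly in a few lines.

\begin{lemma}\label{free}
Let $\omega\in\mathbb C$ be a primitive $p^k$-th root of unity, $k\ge1$, and
let $F$ be a free $\Z[\omega]$-module of finite rank. Every submodule $A$ of
$p$-power index in $F$ is isomorphic to $F$.
\end{lemma}

Our first theorem is Theorem \ref{mich}(1), without the conditions on $H(p)$
and on the nilpotency class.

\begin{theorem}\label{main1}
Let $G$ be a finite $p$-group with an abelian subgroup $H$ of index $p$, and
assume \eqref{hyp}. Then $K(V)^G$ is rational over $K$ for every
finite-dimensional representation $V$. In particular, $K(G)$ is rational
over $K$.
\end{theorem}

The point of the proof is that the invariants of $H$ need not be computed.
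The problem reduces to a lattice $M$ of monomials which is free over
$\Z[\omega]$. The $H$-invariant monomials have $p$-power index in $M$, so by
Lemma \ref{free} they form another copy of $M$. Thus $H$ can be ignored, and
only a cyclic group is left. An induction on $|G/H|$ then gives our second
theorem, which is Theorem \ref{mich}(2) without the bound on the order.

\begin{theorem}\label{main2}
Let $G$ be a finite abelian-by-cyclic $p$-group, and assume \eqref{hyp}. Then
$K(V)^G$ is rational over $K$ for every finite-dimensional representation
$V$. In particular, $K(G)$ is rational over $K$.
\end{theorem}

A cyclic quotient cannot be replaced here by an abelian one: Saltman
\cite{Sa} constructed meta-abelian $p$-groups for which $\mathbb C(G)$ is not
rational.

Much of our framework is borrowed. The reduction to monomials is standard,
and their treatment as a $\Z[\omega]$-module appears in
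\cite[Case 5, Step II]{Ka2} and \cite[Lemma 2.5]{Mi1}, where freeness is read
off from explicit formulas. For semidirect products of two cyclic groups, Chu
and Huang \cite{CH} and Kang and Zhou \cite{KZ} showed that unique
factorization can be replaced by the principality of particular ideals.
Breaking a lattice into cyclotomic pieces, as we do for Theorem \ref{main2},
is the method of Endo and Miyata \cite{EM} and Lenstra \cite{Le}; see also
\cite{Haj,Ka3}. What we add is the observation that, for a $p$-group, the
index alone forces all these pieces to be free.

Section \ref{s2} contains one classical lemma and some notation. Lemma
\ref{free} is proved in Section \ref{s3}, Theorem \ref{main1} in Section
\ref{s4}, and Theorem \ref{main2} in Section \ref{s5}. None of the results
quoted above is used in the proofs.

\section{Preliminaries}\label{s2}

The only rationality criterion we need goes back to Miyata \cite{Miy}; see
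also \cite[Theorem 3.1]{AHK}. We include the usual proof.

\begin{lemma}\label{tri}
Let a finite group $\Gamma$ act on a rational function field
$L(x_1,\dots,x_r)$, preserving $L$. Suppose that for every $g\in\Gamma$ and
every $i$ we have $g(x_i)=ax_i+b$ with $a,b\in L(x_1,\dots,x_{i-1})$. Then
$L(x_1,\dots,x_r)^\Gamma$ is rational over $L^\Gamma$.
\end{lemma}

\begin{proof}
By induction it suffices to treat one variable $x$. The group acts on $L[x]$
and preserves degrees. There are invariant polynomials of positive degree,
such as $\prod_g g(x)$; let $f$ be one of least degree. When an invariant
polynomial is divided by $f$, the quotient and the remainder are invariant,
by their uniqueness. So the remainder lies in $L^\Gamma$, and induction on
the degree gives $L[x]^\Gamma=L^\Gamma[f]$. Every invariant fraction is a
quotient of invariant polynomials: multiply its numerator and denominator by
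the other conjugates of the denominator. Hence $L(x)^\Gamma=L^\Gamma(f)$.
\end{proof}

By a \emph{lattice} we mean a $\Z[T]$-module $A$ which is free of finite rank
over $\Z$ and on which $T$ acts with finite order. We write $K[A]$ for the
group algebra of $A$ and $K(A)$ for its field of fractions, and we regard $A$
as a multiplicative subgroup of $K(A)^\times$. Thus $K(A)$ is the rational
function field on any $\Z$-basis of $A$. The $K$-automorphism of $K(A)$
induced by $T$ is denoted by $\sigma$. Isomorphic lattices have
$K$-isomorphic fixed fields $K(A)^\sigma$. Finally, put
\[
\Lambda_d=\Z[T]/(1+T+\dots+T^{d-1}).
\]
Then $\Lambda_1=0$, and $\Lambda_p$ is the ring of $p$-th cyclotomic integers.

\section{Proof of Lemma \ref{free}}\label{s3}

The $p^k$-th cyclotomic polynomial takes the value $p$ at $1$, so
$\Z[\omega]/(1-\omega)=\Z/p\Z$. Suppose that $A\ne F$, and let $B$ be a
maximal proper submodule of $F$ containing $A$. By induction on the index, it
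suffices to show that $B\simeq F$.

An automorphism of $p$-power order of a nontrivial finite $p$-group fixes a
nontrivial element. Hence $1-\omega$ has a nonzero kernel on the simple
module $F/B$, and so annihilates it. Therefore $F/B$ has order $p$. Choose a
basis $f_1,\dots,f_s$ of $F$ with $f_1\notin B$. After subtracting integer
multiples of $f_1$, we may assume that $f_2,\dots,f_s\in B$. The independent
elements $(1-\omega)f_1,f_2,\dots,f_s$ lie in $B$ and span a submodule of
index $p$ in $F$. So they are a basis of $B$. \qed

\section{Proof of Theorem \ref{main1}}\label{s4}

If $\ch K=p$, then any finite $p$-group acts on $V^*$ by triangular matrices
in a suitable basis, and Lemma \ref{tri} applies. Assume from now on that $K$
contains a primitive $p^e$-th root of unity.

A subgroup of index $p$ in a $p$-group is normal. In Steps 1 and 2 we use
only that $H$ is abelian and normal and that $G/H$ is cyclic. Let $n=|G/H|$,
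a divisor of $p^e$, and let $\alpha\in G$ map to a generator of $G/H$.

\medskip
\emph{Step 1.} We find divisors $d_1,\dots,d_r$ of $n$ and a basis $x_{ji}$
($1\le j\le r$, $i\in\Z/d_j\Z$) of $V^*$, consisting of common eigenvectors
of $H$, such that
\begin{equation}\label{basis}
\alpha(x_{ji})=c_j\,x_{j,i+1},\qquad c_j\in K^\times.
\end{equation}

The space $V^*$ is the direct sum of the common eigenspaces of $H$, and
$\alpha$ permutes them. Let $U,\alpha U,\dots,\alpha^{d-1}U$ be an orbit; its
length $d$ divides $n$. Since $(\alpha^d)^{p^e/d}=1$, the space $U$ has a
basis of eigenvectors $v$ of $\alpha^d$, and the eigenvalue of each $v$ has
the form $c^d$ with $c\in K^\times$. The vector $c^{-i}\alpha^i(v)$ depends
only on $i$ modulo $d$. Taking these vectors for all $v$ and all orbits gives
the required basis.

\medskip
\emph{Step 2.} Let $M$ be the multiplicative group generated by the ratios
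$x_{j,i+1}/x_{ji}$. For fixed $j$, these $d_j$ ratios are permuted cyclically
by $\alpha$, because $c_j$ cancels, and their only relation is that their
product is $1$. So $M$ is a lattice, with $T$ acting as $\alpha$, and
\begin{equation}\label{lattice}
M\simeq\Lambda_{d_1}\oplus\dots\oplus\Lambda_{d_r}.
\end{equation}
We have $K(V)=K(M)(x_{10},\dots,x_{r0})$. The group $G$ preserves $K(M)$ and
multiplies each $x_{j0}$ by elements of $K(M)$. By Lemma \ref{tri}, $K(V)^G$
is rational over $K(M)^G$.

The group $H$ acts on each monomial in $M$ by a character. This defines a
homomorphism from $M$ to the $p$-group $\Hom(H,K^\times)$. Its kernel $A$,
the group of $H$-invariant monomials, therefore has $p$-power index in $M$.
It is stable under $\alpha$, since $H$ is normal. As $M$ is a basis of $K[M]$
consisting of eigenvectors of $H$, we have $K[M]^H=K[A]$. Passing to
fractions gives $K(M)^H=K(A)$. Hence
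\begin{equation}\label{reduction}
K(V)^G\text{ is rational over }K(M)^G=K(A)^\sigma .
\end{equation}

\medskip
\emph{Step 3.} Now let $n=p$. Each $d_j$ is $1$ or $p$, so $M$ is a free
$\Lambda_p$-module. Lemma \ref{free} gives $A\simeq M$, and therefore
$K(A)^\sigma\simeq K(M)^\sigma$.

For each $j$, choose a basis $z_{j0},\dots,z_{j,d_j-1}$ of
$\bigoplus_iKx_{ji}$ consisting of eigenvectors of $\alpha$. The field $K(M)$
is generated by the quotients of two linear forms belonging to the same $j$.
So it is the rational function field in the $z_{ji}/z_{j0}$ with $i\ne0$, and
$\sigma$ multiplies each of these variables by a constant. By Lemma
\ref{tri}, $K(M)^\sigma$ is rational over $K$. With \eqref{reduction}, this
proves the theorem. \qed

\section{Proof of Theorem \ref{main2}}\label{s5}

The case $\ch K=p$ and Steps 1 and 2 of Section \ref{s4} apply unchanged. By
\eqref{lattice}, \eqref{reduction} and Lemma \ref{tri}, it remains to prove
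the following.

\begin{lemma}\label{diag}
Let $n$ be a power of $p$, and let $K$ contain a primitive $n$-th root of
unity $\zeta$. Let $M$ be a finite direct sum of lattices $\Lambda_d$ with
$d\mid n$, and let $A$ be a submodule of $p$-power index in $M$. Then $K(A)$
is generated over $K$ by $\rank_\Z A$ eigenvectors of $\sigma$.
\end{lemma}

Such generators are algebraically independent, since their number is the
transcendence degree of $K(A)$.

\begin{proof}
We use induction on $n$. For $n=1$ the lattice $M$ is trivial. Let $n=pm$ and
put $\tau=\sigma^m$. The $n$-th cyclotomic polynomial is
$\Phi=1+T^m+\dots+T^{(p-1)m}$, and the natural surjection
$\Lambda_n\to\Lambda_m$ has kernel isomorphic to $R=\Z[T]/(\Phi)$. Applying
it to each of the summands $\Lambda_n$ of $M$, say $s$ in number, we get an
exact sequence
\[
0\to R^s\to M\to M'\to0,
\]
where $M'$ is a sum of lattices $\Lambda_d$ with $d\mid m$. Put
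$N=A\cap R^s$. Then $A/N$ is a submodule of $p$-power index in $M'$, so the
lemma holds for $A/N$ by induction. Also $N$ has $p$-power index in $R^s$, so
by Lemma \ref{free} it has an $R$-basis $y_1,\dots,y_s$. We diagonalize
$\sigma$ on $K(N)$, and then show that $K(A)$ is generated by $K(N)$ and a
copy of $K(A/N)$.

\medskip
\emph{Step 1.} We use a familiar substitution (compare
\cite[Lemma 2.4]{Mi1}). For $y=y_j$ put
\[
b=1+y+y\,\tau(y)+\dots+y\,\tau(y)\cdots\tau^{p-2}(y).
\]
This is a sum of $p$ distinct monomials, so $b\ne0$. Since $\Phi$ annihilates
$y$, we have $y\,\tau(y)\cdots\tau^{p-1}(y)=1$, whence $y\,\tau(b)=b$. Thus
$w_j=1/b\in K(N)$ satisfies
\begin{equation}\label{w}
y_j=\tau(w_j)/w_j,\qquad w_j+\tau(w_j)+\dots+\tau^{p-1}(w_j)=1 .
\end{equation}
By the first equation, $K(N)$ is generated by the $\sigma^i(w_j)$. It is
therefore also generated by the elements
\[
z_{j\ell}=\sum_{i=0}^{n-1}\zeta^{-i\ell}\sigma^i(w_j)
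\qquad(1\le j\le s,\ 0\le\ell<n),
\]
which satisfy $\sigma(z_{j\ell})=\zeta^\ell z_{j\ell}$. If $p\mid\ell$, then
$\zeta^{-i\ell}$ depends only on $i$ modulo $m$, and the second equation
shows that $z_{j\ell}\in K$. Discarding these constants leaves
$s(n-m)=\rank_\Z N$ eigenvectors which generate $K(N)$.

\medskip
\emph{Step 2.} We extend the inclusion $N\subset K(N)^\times$ to a
homomorphism $\rho:A\to K(N)^\times$ commuting with $\sigma$.

As an abelian group, $N$ has the generators $\sigma^{-i}(y_k)$ ($i\in\Z/n\Z$,
$1\le k\le s$) and the defining relations
$\prod_{t=0}^{p-1}\sigma^{-i-tm}(y_k)=1$. Send $\sigma^{-m}(y_j)$ to $1$,
send $y_j$ to $-1$, and send the other generators to $0$. This respects the
relations, and so defines a homomorphism $\lambda_j:N\to\Z$. Since $A/N$ is
free abelian, $\lambda_j$ extends to a group homomorphism $A\to\Z$. For
$u\in A$ put
\[
\rho(u)=\prod_{j=1}^s\ \prod_{i\in\Z/n\Z}
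\sigma^i(w_j)^{\lambda_j(\sigma^{-i}u)} .
\]
Shifting $i$ by $1$ shows that $\rho(\sigma u)=\sigma\rho(u)$. By \eqref{w},
$\rho(y_j)=\sigma^m(w_j)/w_j=y_j$. Hence $\rho$ is the identity on $N$.

\medskip
\emph{Step 3.} The map $u\mapsto u/\rho(u)$ is trivial on $N$, so it induces
a homomorphism $\theta:A/N\to K(A)^\times$ commuting with $\sigma$. Let
$u_1,\dots,u_q\in A$ lift a $\Z$-basis of $A/N$. The $u_i$ are algebraically
independent generators of $K(A)$ over $K(N)$. So are the $u_i/\rho(u_i)$,
because $\rho(u_i)\in K(N)^\times$. Consequently $\theta$ extends to a
$K$-embedding $K(A/N)\to K(A)$ commuting with $\sigma$, whose image generates
$K(A)$ over $K(N)$. By induction this image is generated by $q$ eigenvectors
of $\sigma$. Together with those of Step 1, we obtain
$q+\rank_\Z N=\rank_\Z A$ eigenvectors which generate $K(A)$.
\end{proof}

This completes the proof of Theorem \ref{main2}.

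\end{document}
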